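\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{main}{Main theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Res}{Res}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{The speed of convergence of logarithmic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Maclean showed that the logarithmic spectrum on $H^0(X,nL)$ of two continuous metrics on a big line bundle $L$ has a limit law. Over $\mathbb C$, and in every dimension, we find the optimal speed of this convergence for the Wasserstein distance, in terms of the modulus of continuity of the metrics. For H\"older metrics it is $\ln n/n$. The same speed holds for the distribution function at almost every point, and for the L\'evy distance on curves and surfaces.
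\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an integral complex projective variety of dimension $d\ge1$ and let $L$ be a big line bundle on $X$. We write
\[V_n=H^0(X,nL),\qquad N_n=\dim V_n,\qquad v=\lim_{n\to\infty}N_n/n^d>0.\]
Two continuous metrics $\varphi,\psi$ on $L$ induce sup norms $\varphi_n,\psi_n$ on $V_n$. We approximate these by Hermitian norms $\varphi'_n,\psi'_n$, for instance $L^2$ norms. The distance $\dist$ between two norms is the supremum of the absolute value of the logarithm of their ratio. Choose a basis $(e_i)$ of $V_n$ orthogonal for both Hermitian norms. The \emph{slopes}
\[\lambda_{n,i}=\ln\big(\|e_i\|_{\psi'_n}/\|e_i\|_{\varphi'_n}\big),\qquad\lambda_{n,1}\ge\dots\ge\lambda_{n,N_n},\]
form the logarithmic spectrum of the pair. Chen and Maclean \cite{CM} proved that if $\dist(\varphi_n,\varphi_n')+\dist(\psi_n,\psi_n')=o(n)$, then $\nu_n=N_n^{-1}\sum_i\delta_{\lambda_{n,i}/n}$ converges weakly to a probability measure $\nu$ depending only on $(\varphi,\psi)$. We set
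\[G_n(a)=\nu_n(\,]a,+\infty[\,),\qquad G(a)=\nu(\,]a,+\infty[\,).\]

For smooth positive metrics on an ample line bundle this convergence is due to Berndtsson \cite{Be}. It has since been extended to other classes of norms and metrics, see for example \cite{BE,DLR,Fi}. These results do not provide a speed. The quantitative results that we know of concern only the mean of $\nu_n$. This is a normalised log-ratio of volumes of unit balls, and Berman and Boucksom \cite{BB} identified its limit with the equilibrium energy. For smooth positive metrics the mean is controlled by the Bergman kernel expansion. For ample $L$, Dinh, Ma and Nguy\^en \cite[\S3]{DMN} obtained the speed $n^{-1/2}(\ln n)^{3/2}$ for positive $C^3$ metrics, and a smaller power of $1/n$ for H\"older metrics. Recently Wu \cite{Wu} reached $\ln n/n$ for H\"older metrics on curves, using a bosonization formula.

In this article we estimate the whole distribution, under the hypotheses of \cite{CM}. Fix the distance on $X$ given by a projective embedding, and a smooth metric $|\cdot|_0$ on $L$. Write $|\cdot|_\varphi=\e^{u_\varphi}|\cdot|_0$ and $|\cdot|_\psi=\e^{u_\psi}|\cdot|_0$, and let $T_0$ be a bound for $|u_\varphi|$ and $|u_\psi|$. Let $\osc(r)$ be the largest variation of $u_\varphi$ or $u_\psi$ between two points at distance at most $r$. We define
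\[\eps_n=\inf_{0<r\le1/n}\Big(\osc(r)+\frac{\ln(1/r)}n\Big)+\frac{\dist(\varphi_n,\varphi'_n)+\dist(\psi_n,\psi'_n)}n .\]

\begin{main}
There is a constant $C$, depending only on $X$, $L$, the fixed distance and metric, and $T_0$, such that the following hold for every $n\ge2$ with $V_n\ne0$.
\begin{enumerate}
\item We have $\displaystyle\int_{\mathbb R}|G_n(a)-G(a)|\,da\le C\eps_n$.
\item For every $a\in\mathbb R$ we have
\[|G_n(a)-G(a)|\le C(1+\nu^*(a))\,\eps_n,\quad\text{where }\nu^*(a)=\sup_{t>0}\frac{\nu([a-t,a+t])}t .\]
\item If $d\le2$, then for every $a\in\mathbb R$ we have
\[G(a+C\eps_n)-C/n\le G_n(a)\le G(a-C\eps_n)+C/n .\]
\end{enumerate}
\end{main}

Under the hypotheses of \cite{CM} we have $\eps_n\to0$. If the metrics are H\"older, then $\eps_n=O(\ln n/n)$ for John norms, and also for the $L^2$ norms of a smooth volume form when $X$ is smooth. The integral in (1) is the Wasserstein distance between $\nu_n$ and $\nu$, and we show in \S\ref{S:opt} that the bound is optimal. It dominates the difference of the means, so Wu's speed for the equilibrium energy holds for H\"older metrics on big line bundles in all dimensions.

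The maximal function $\nu^*$ is finite almost everywhere. In the H\"older case, (2) is therefore a Weyl law
\[\#\{i:\lambda_{n,i}>na\}=vG(a)\,n^d+O_a(n^{d-1}\ln n)\quad\text{for almost every }a.\]
Statement (3) locates individual slopes. With $Q(t)=\inf\{a:G(a)<t\}$ it gives
\[Q(i/N_n+C/n)-C\eps_n\le\lambda_{n,i}/n\le Q(i/N_n-C/n)+C\eps_n\]
whenever the arguments of $Q$ lie in $]0,1[$. We have not been able to prove (3) for $d\ge3$, although (2) gives the L\'evy distance $O(\eps_n)$ in any dimension when $\nu$ has bounded density. We do not treat the non-archimedean fields and incomplete linear series of \cite{CM}.

The idea of the proof is that the number of slopes above $na$ behaves like a Hilbert polynomial in $n$. In \S2 we show that the Euler characteristic of an almost exact complex can be split at a threshold of the spectrum. In \S3 we choose $d+1$ sections adapted to the truncated metric introduced in \cite{CM}. In \S4 we study their Koszul complex by the double complex method of H\"ormander \cite{Ho} (see also \cite{Sk}). This bounds the differences of order $d+1$ of the counting function, and a residue pairing gives one more relation, which removes the term of order $n^{d-1}$. In \S5 we conclude by a dyadic argument modelled on Marchaud's inequality \cite{Ma}. The theorem of \cite{CM} is used to identify the limit.

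\section{Slopes and almost exact complexes}

\subsection{Counting slopes}
Let $V$ be a finite-dimensional space with two Hermitian norms, and let $\mathcal N_V(t)$ be the number of its slopes that exceed $t$. By the Courant--Fischer theorem, $\mathcal N_V(t)$ is the largest dimension of a subspace on which the ratio of the second norm to the first exceeds $\e^t$. The following lemma is an immediate consequence.

\begin{lemm}\label{L:minmax}
Let $V\subset V'$ be spaces with two Hermitian norms each. If each norm of $V$ is at distance at most $w$ from the restriction of the corresponding norm of $V'$, then
\[\mathcal N_V(t+2w)\le\mathcal N_{V'}(t)\le\mathcal N_V(t-2w)+\dim(V'/V).\]
\end{lemm}

\subsection{Splitting the Euler characteristic}

\begin{prop}\label{P:euler}
Let $(K=\bigoplus K_p,\delta)$ be a finite complex of finite-dimensional Hermitian spaces, with a graded orthogonal decomposition $K=K^+\oplus K^0\oplus K^-$. Suppose that for some $r\ge0$ and $\Theta>0$:
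\begin{itemize}
\item[(a)] there is a subspace $Z'\subset\ker\delta$ of codimension at most $r$ such that every $z\in Z'$ is of the form $\delta y$ with $\|y\|\le\Theta\|z\|$;
\item[(b)] $|\langle\delta x,y\rangle|\le\|x\|\|y\|/(4\Theta)$ whenever one of $x,y$ is in $K^+$ and the other is in $K^-$.
\end{itemize}
Then $\dim K^+_{\rm even}\le\dim(K^+\oplus K^0)_{\rm odd}+2r$, and likewise with the parities exchanged.
\end{prop}

\begin{proof}
Let $D=\delta+\delta^*$. Write $x\in K$ as $z+z'$ with $z\in\ker\delta$ and $z'\perp\ker\delta$. The conditions $z\in Z'$ and $\delta x\in Z'$ define a subspace $S$ of codimension at most $2r$. Let $x\in S$ and write $z=\delta y$ as in (a). Then $\|z\|^2=\langle\delta^*x,y\rangle$, so $\|z\|\le\Theta\|\delta^*x\|$. As $z'$ is the shortest preimage of $\delta x$, we also have $\|z'\|\le\Theta\|\delta x\|$. Since $\delta x\perp\delta^*x$, it follows that $\|x\|\le\Theta\|Dx\|$.

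If moreover $x\in K^+$ and $Dx\in K^-$, then (b) gives
\[\|Dx\|^2=\langle\delta x,Dx\rangle+\langle x,\delta Dx\rangle\le\|x\|\|Dx\|/(2\Theta),\]
and hence $x=0$. Thus $D$ embeds $S\cap K^+_{\rm even}$ in $K_{\rm odd}/K^-_{\rm odd}$. The other parity is identical.
\end{proof}

\section{Estimates for sections}

In \S\S3--4 we assume that $X$ is smooth and that $u_\varphi,u_\psi$ are $R$-Lipschitz, with $R\ge3$. We take $\varphi_n',\psi_n'$ to be John norms, so they are at distance at most $\frac12\ln N_n$ from $\varphi_n,\psi_n$. There is then a constant $T$ such that $|\lambda_{n,i}|<n(T-1)$ for all $n\ge1$. For $a\in[-T,T]$ we equip $L$ with the metric
\[|\cdot|=\max(|\cdot|_\varphi,\ \e^{-a}|\cdot|_\psi),\]
and $\|\cdot\|$ denotes the associated sup norm on $V_n$. \emph{Constants depend on the metrics only through $T_0$. They never depend on $R$, on $a$, or on the degrees $m,n$.}

\subsection{An affine open set}
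Fix a rational $d$-form $\Omega\ne0$. By Kodaira's lemma there are an ample $A_0$, an integer $c_0\ge1$ and a non-zero section $t_0$ of $c_0L-A_0$. For a large integer $k$ put $A=kA_0$, $c=kc_0$ and $\tau'=t_0^k$. Then $A$ is very ample, $T_X\otimes A$ is globally generated, and $A$ has a non-zero section $\tau$ vanishing on the zeros and poles of $t_0$ and $\Omega$. Give $A$ a smooth metric whose curvature $\omega$ is a K\"ahler form, scaled so that $|\tau|\le1$. Functions are integrated against $\omega^d$. We set
\[\sigma=\tau\tau'\in V_c,\qquad\varrho=|\tau|,\qquad U=\{\varrho>0\}.\]
The set $U$ is affine, and on it $\omega=-i\partial\db\ln\varrho^2$. We have $|\sigma|\le C\varrho$, and $|\sigma|^{-1}$, $|\tau'|^{-1}$, $|\Omega|^{\pm1}$ are at most $C\varrho^{-C}$.

We use two standard results (see \cite[Chapters 5 and 13]{De}). The second holds once $k$ is large. It is obtained by applying the Ohsawa--Takegoshi theorem \cite{OT} in a coordinate ball and then solving $\db$ with a logarithmic pole at the centre.
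\begin{itemize}
\item[(H)] Let $F$ be a line bundle on $U$ with a smooth metric of curvature $\ge\omega$. Every $\db$-closed $F$-valued $L^2$ form $\alpha$ of type $(d,q)$, $q\ge1$, equals $\db\beta$ with $\int|\beta|^2\le\int|\alpha|^2$.
\item[(OT)] Let $F$ be a line bundle on $X$ with a singular metric $h$ of semipositive curvature, finite at $x$. Every $g_x\in(F+A)_x$ extends to $g\in H^0(X,F+A)$ with $\int|g|_h^2\le C|g_x|_h^2$, where $C$ is independent of $F,h,x$.
\end{itemize}
Let $\nabla$ be the flat connection on $nL|_U$ given in local frames by $\nabla f=df-\frac ncf\,d\sigma/\sigma$. For $f\in V_n$, the form $\sigma\nabla f$ is holomorphic on $X$.

\begin{lemm}\label{L:local}
Fix $b\ge0$ and $0\ne t\in V_e$. For $n\ge1$ and $f\in V_n$ we have:
\begin{enumerate}
\item $\|f\|^2\le(nR)^C\int|f|^2\varrho^{2b}$;
\item $(nR)^{-C}\|f\|\le\|tf\|\le C\|f\|$ and $\dim(V_{n+e}/tV_n)\le Cn^{d-1}$;
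\item $\sup|\sigma\nabla f|\le(nR)^C\|f\|$.
\end{enumerate}
The same holds for the metrics $\varphi$ and $\psi$.
\end{lemm}

\begin{proof}
On a ball of radius $1/(CnR)$ the norm of a local frame of $nL$ is constant up to a bounded factor. Cauchy's inequality then gives (3). It also shows that $|f|\ge\|f\|/C$ on a ball of radius $1/(C'nR)$ about a maximum point. A fixed non-zero section has bounded vanishing orders, so by compactness and Cauchy's inequality its supremum on any ball of radius $r\le1$ is at least $r^C/C$. Applied to $t$, this gives the norm estimates in (2). Applied to $\tau$, together with the mean value inequality, it gives (1). Finally, $V_{n+e}/tV_n$ embeds in the space of sections of $(n+e)L$ on the divisor of $t$.
\end{proof}

\subsection{The extremal function}
Put $M=mR$. For non-negative functions on $U$ depending on $m$, we write $u\preceq u'$ if there is a constant $C$ such that $u\le(M/\varrho)^Cu'$ whenever $m\ge C$. Let
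\[B_n(x)=\sup\{|f|(x):f\in V_n,\ \|f\|\le1\}\le1 .\]
We have $|\sigma|\le C\varrho\max_t|t\tau'|$, where $t$ runs over a basis of $H^0(X,A)$. Since $t\tau'\in V_c$, this gives
\begin{equation}\label{E:decay}
|\sigma^kg|\le C^k\varrho^k\,\|g\|\,B_n\qquad(g\in V_{n-kc}).
\end{equation}
The next lemma is a variant of Demailly's approximation argument \cite{De}.

\begin{lemm}\label{L:B}
For fixed integers $j\ge1$ and $e\in\mathbb Z$ we have $B_{jm+e}\preceq B_m^j$. In particular $B_m>0$ on $U$ for large $m$.
\end{lemm}

\begin{proof}
After multiplying by a fixed power of $\sigma$ we may assume $e\ge0$. Let $f\in V_{jm+e}$ with $\|f\|\le1$ and $f(x)\ne0$, and put $\theta=(m-c)/(jm+e)\le1/j$. The metric $|\cdot|/|f|^\theta$ on $(m-c)L$ is semipositive. By (OT) there is a section $g$ of $(m-c)L+A$ with $|g|(x)=|f|(x)^\theta$ and $\int|g|^2\le\int|g|^2|f|^{-2\theta}\le C$. By Lemma \ref{L:local}(1), $\tau'g\in V_m$ has norm at most $M^C$. Hence $|f|^{1/j}\le|f|^\theta\preceq B_m$. The last assertion follows because $\sigma^m\in V_{cm}$ does not vanish on $U$.
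\end{proof}

\subsection{Choice of $d+1$ sections}

\begin{prop}\label{P:s}
For large $m$ there are $s_0,\dots,s_d\in V_m$ with $\|s_i\|\le1$ such that $|s|=(\sum|s_i|^2)^{1/2}$ satisfies $B_m\preceq|s|$ and $|\nabla s_i|\preceq|s|$.
\end{prop}

\begin{proof}
Let $f\in V_m$. Contracting $\tau'\sigma\nabla f$ with generators of $T_X\otimes A$ gives elements of $V_{m+2c}$ of norm at most $M^C\|f\|$, by Lemma \ref{L:local}(3). By Lemma \ref{L:B} we get
\begin{equation}\label{E:markov}|\nabla f|\preceq\|f\|B_m .\end{equation}

Let $S=(S_k)$ be an orthonormal basis of $V_m$ for a John norm of $\|\cdot\|$, so that $M^{-C}B_m\le|S|\le M^CB_m$. Put $s_i=\sum_kg_{ik}S_k$, where the $g_{ik}$ are independent standard complex Gaussians. At each point of $U$, the ratio $u=|s|/|S|$ is distributed as the length of a standard Gaussian vector in $\mathbb C^{d+1}$. So $u^{-2d-1}$ has a finite constant expectation, and there is a choice of the $g_{ik}$ with
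\[\int u^{-2d-1}\le C,\qquad\sum|g_{ik}|^2\le CN_m .\]
Computing in a flat frame and using \eqref{E:markov}, we get $|du|\preceq1$.

Suppose that $u(x)\le\epsilon$ with $0<\epsilon\le1$. If $C'$ is large, then on the ball of centre $x$ and radius $\epsilon(\varrho(x)/M)^{C'}$ we have $\varrho\ge\varrho(x)/2$ and $u\le2\epsilon$. The integral bound yields $\epsilon^{-1}(\varrho(x)/M)^{2dC'}\le C$. Thus $1\preceq u$, and so $B_m\preceq|s|$. It remains to divide the $s_i$ by a power of $M$ and to apply \eqref{E:markov}.
\end{proof}

\section{The Koszul complex}

\subsection{Moderate families}
To keep track of uniform bounds we work with families. Let $I$ be any set, each element of which carries data $(\varphi,\psi,R,a,m,s)$ as in \S3. Consider a family $\alpha$, indexed by $I$, of $(0,q)$-forms on $U$ with values in $jmL$. We call it \emph{moderate} if there is a constant $b$ such that
\[\int_U|\alpha|^2|s|^{-2j}\varrho^{2b}\le M^{b}\quad\text{whenever }m\ge b.\]
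Families that agree for large $m$ are identified. Let $\mathcal A_j^q$ be the space of families such that $\alpha$ and $\db\alpha$ are moderate. This defines a complex $(\mathcal A_j,\db)$.

\begin{prop}\label{P:dbar}
\begin{enumerate}
\item Let $j\ge0$. Then $H^q(\mathcal A_j)=0$ for $q\ge1$. The space $H^0(\mathcal A_j)$ consists of the families $\sigma^{-k}f$ with $k$ constant, $f\in V_{jm+kc}$ and $\|f\|\le M^C$.
\item We have $H^q(\mathcal A_{-1})=0$ for $q<d$. A family $\alpha\in\mathcal A^d_{-1}$ is exact if and only if, for every large enough constant $k$ and for large $m$,
\begin{equation}\label{E:orth}\int_U\sigma^kg\,\Omega\wedge\alpha=0\quad\text{for all }g\in V_{m-kc}.\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) The metric $|\cdot||s|^{-j}\varrho^b$ on $jmL|_U$ is smooth with curvature $\ge b\omega$. For large $b$ we may apply (H) to $jmL-K_X$, which gives the vanishing. If $\alpha$ is holomorphic and moderate, then $\int|\sigma^k\alpha|^2\le M^C$ for $k\ge b$, since $|s|$ is bounded. So $\sigma^k\alpha$ extends to $X$, and Lemma \ref{L:local}(1) bounds its norm. The converse follows from Lemma \ref{L:B} and Proposition \ref{P:s}, and is clear for $j=0$.

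(2) By \eqref{E:decay} and Proposition \ref{P:s}, there is $C_0$ \emph{independent of $k$} such that
\begin{equation}\label{E:decay2}|\sigma^kg|\le C^kM^{C_0}\varrho^{k-C_0}\|g\|\,|s|\qquad(g\in V_{m-kc}).\end{equation}
In particular, the integrals \eqref{E:orth} converge absolutely for large $k$.

We use Stokes' formula in the following form. Suppose that $\zeta,\beta,\db\zeta,\db\beta$ are locally $L^2$ on $U$ and that $\zeta\wedge\beta$ is a scalar $(d,d-1)$-form. If $|\zeta||\beta|/\varrho$, $|\db\zeta||\beta|$ and $|\zeta||\db\beta|$ are integrable, then $\int_U\db(\zeta\wedge\beta)=0$. To see this, insert cut-off functions $\chi(\varrho/\epsilon)$, whose differentials are $O(1/\varrho)$, and use dominated convergence. Together with \eqref{E:decay2}, this shows that \eqref{E:orth} is necessary.

Now let $\alpha\in\mathcal A^q_{-1}$ be closed, and assume \eqref{E:orth} for some $k$ if $q=d$. Let $k'$ be a large constant. Let $S'$ be an orthonormal basis of $V_{m-k'c}$ for a John norm of $\|\cdot\|$, and put $\vartheta=|\sigma^{k'}S'|/\varrho$. By Lemma \ref{L:B} and \eqref{E:decay2},
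\[|s|\preceq\vartheta\le M^C\varrho^{k'-C_0-1}|s| .\]
We take $k'$ so large that $\int|\alpha|^2\vartheta^2\varrho^{-2}\le M^C$. The metric $|\cdot|/\vartheta$ on $mL|_U$ is smooth with curvature $\ge\omega$. Denote its $L^2$ norm by $[\,\cdot\,]$.

Let $\xi$ be a test form on $U$ of type $(d,d-q)$ with values in $mL$. By (H) there is $\xi'$ with $\db\xi'=\db\xi$ and $[\xi']\le[\db\xi]$; for $q=0$ we take $\xi'=0$. We claim that $\int(\xi-\xi')\wedge\alpha=0$. If $q<d$, then (H) gives $\xi-\xi'=\db\zeta$ with $[\zeta]<\infty$, and Stokes' formula applies. If $q=d$, then $\xi-\xi'=\sigma^kg\,\Omega$ with $g$ holomorphic on $U$. When $k'$ is large compared with $k$, the upper bound on $\vartheta$ shows that $g$ is square integrable. So $g\in V_{m-kc}$ and \eqref{E:orth} applies. This proves the claim, and therefore
\[\Big|\int\xi\wedge\alpha\Big|\le M^C[\db\xi].\]
For $q=0$ this says that $\alpha=0$. For $q\ge1$ the Hahn--Banach theorem gives $\beta$ with $\db\beta=\alpha$ and $\int|\beta|^2\vartheta^2\le M^C$. Since $|s|\preceq\vartheta$, the family $\beta$ is moderate.
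\end{proof}

\subsection{Exactness and the residue pairing}
Fix $l\in\{-1,0,\dots,d-1\}$ and write $\Lambda^p=\Lambda^p\mathbb C^{d+1}$. For $0\le p\le d+1$ let $\mathcal C_p=\mathcal A_{l+d+1-p}\otimes\Lambda^p$. Contraction with $s=(s_0,\dots,s_d)$ defines morphisms of complexes $\delta:\mathcal C_p\to\mathcal C_{p-1}$.

Let $\gamma_i$ be the smooth section of $-mL$ on $U$ given in local frames by $\bar s_i/\sum_js_j\bar s_j$. By Proposition \ref{P:s} we have $|\gamma_i|+|\db\gamma_i|\preceq|s|^{-1}$. Hence exterior multiplication by $\gamma=(\gamma_0,\dots,\gamma_d)$ maps $\mathcal C^q_p$ to $\mathcal C^q_{p+1}$. As $\sum s_i\gamma_i=1$, it is a contracting homotopy for $\delta$. Writing $\mathcal Z_p$ for the kernel of $\delta$ in $\mathcal C_p$, we obtain $\mathcal Z_0=\mathcal C_0$, $\mathcal Z_d\cong\mathcal C_{d+1}=\mathcal A_l$, and exact sequences
\[0\to\mathcal Z_p\to\mathcal C_p\to\mathcal Z_{p-1}\to0\qquad(1\le p\le d).\]
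By Proposition \ref{P:dbar}(1), $\mathcal C_p$ has no higher cohomology for $p\le d$. So the complex $(H^0(\mathcal C_\bullet),\delta)$ is exact in degrees $d$ and $d+1$, and its homology in degree $p<d$ is
\[H^1(\mathcal Z_{p+1})\cong H^2(\mathcal Z_{p+2})\cong\dots\cong H^{d-p}(\mathcal A_l).\]
By Proposition \ref{P:dbar} this vanishes unless $l=-1$ and $p=0$. In that case the isomorphism is
\begin{equation}\label{E:iso}H^0(\mathcal C_0)/\delta H^0(\mathcal C_1)\ \xrightarrow{\ \sim\ }\ H^d(\mathcal A_{-1}),\qquad f\mapsto f\kappa .\end{equation}
Here $\kappa=\pm\gamma\wedge(\db\gamma)^d$ is the Bochner--Martinelli form. It has type $(0,d)$ and values in $-(d+1)mL$, and $|\kappa|\preceq|s|^{-d-1}$.

We now return to finite-dimensional spaces. Let
\[K_p=V_{(l+d+1-p)m}\otimes\Lambda^p\qquad(0\le p\le d+1),\]
with the differential $\delta$. Note that $V_0=\mathbb C$ and $V_{-m}=0$. If $l=-1$ we add one more term. For a large constant $k$ put
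\[\Res(h)=\int_U\sigma^kh\,\Omega\wedge\kappa\qquad(h\in V_{(d+1)m-kc}).\]
By \eqref{E:decay}, Lemma \ref{L:B} and Proposition \ref{P:s}, we have $|\Res(h)|\le M^C\|h\|$ if $k$ is large enough. We set $K_{-1}=V_{m-kc}^\vee$ and $(\delta f)(g)=\Res(fg)$ for $f\in K_0$. Apply \eqref{E:iso} and Proposition \ref{P:dbar}(2) to the image under $\delta$ of the family of \emph{all} elements of $K_1$ of norm at most $1$, for all choices of the data. This shows that $\delta^2=0$ on $K_1$ for large $k$ and $m$. We fix such a $k$.

On $V_n$ consider the Hermitian norms $\|\cdot\|'=\|\cdot\|_{\varphi'_n}$ and $\|\cdot\|''=\e^{-na}\|\cdot\|_{\psi'_n}$. We make $V_n$, and hence $K$, a Hermitian space by adding the two inner products. In the degrees that occur, the resulting norm agrees with $\|\cdot\|$ up to a factor $M^C$, so we need not distinguish them in estimates of that order.

\begin{prop}\label{P:exact}
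For large $m$, the complex $K$ satisfies condition (a) of Proposition \ref{P:euler} with $r=Cm^{d-1}$ and $\Theta=M^C$.
\end{prop}

\begin{proof}
We treat each degree separately. Let $p\ge0$, and consider the family of all cycles $z\in K_p$ of norm at most $1$, for all choices of the data. It is a boundary in $H^0(\mathcal C_\bullet)$; when $l=-1$ and $p=0$ this follows from \eqref{E:iso} and Proposition \ref{P:dbar}(2). So there is a constant $k'$ such that $z=\delta(\sigma^{-k'}y)$, where $y$ is holomorphic on $X$ and $\|y\|\le M^C$. By choosing $y$ on an orthonormal basis of cycles and increasing $C$, we can make $y$ a linear function of $z$. By Lemma \ref{L:local}(2), on a subspace of codimension $O(m^{d-1})$ the element $\sigma^{-k'}y$ lies in $K_{p+1}$ and has norm at most $M^C\|z\|$.

Let $l=p=-1$ and let $z\in K_{-1}$ have norm at most $1$. By Lemma \ref{L:local}(1), $z$ is the $L^2$ product with an element of $V_{m-kc}$ of norm at most $M^C$. Dividing pointwise by $\sigma^k\Omega$, we can write $z(g)=\int\sigma^kg\,\Omega\wedge\alpha$ with $|\alpha|\preceq1$. The family of these forms belongs to $\mathcal A^d_{-1}$. By \eqref{E:iso} it is cohomologous to $\sigma^{-k'}y\kappa$, with $y$ as above, and we may again take $y$ linear in $z$. On a subspace of codimension $O(m^{d-1})$, the element $y'=\sigma^{-k'}y$ lies in $K_0$ and has norm at most $M^C\|z\|$. By Proposition \ref{P:dbar}(2), the functional $\delta y'-z$ vanishes on $\sigma^{k''}V_{m-(k+k'')c}$ for some constant $k''$. So the linear map $z\mapsto\delta y'-z$ has rank $O(m^{d-1})$, and we pass to its kernel.
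\end{proof}

\subsection{Relations between spectra}
For $n\ge1$ let
\[F_n(a)=\#\{i:\lambda_{n,i}>na\},\qquad\ell_n=\frac{\ln(nR)}n,\]
and put $F_n=0$ for $n\le0$. The sequence $\ell_n$ is decreasing. For non-increasing functions $H,H'$ depending on $m$, we write $H\approx H'$ if
\[H(a+C\ell_m)\le H'(a)+Cm^{d-1}\quad\text{and}\quad H'(a+C\ell_m)\le H(a)+Cm^{d-1}\]
for all $a\in\mathbb R$ and $m\ge1$. This relation is transitive and compatible with sums.

\begin{theo}\label{T:rel}
For fixed $j\ge1$, $e\in\mathbb Z$ and $0\le l\le d-1$ we have
\begin{align}
F_{jm+e}&\approx F_{jm},\label{E:R0}\\
\sum_{p\text{ even}}\tbinom{d+1}pF_{(l+d+1-p)m}&\approx\sum_{p\text{ odd}}\tbinom{d+1}pF_{(l+d+1-p)m},\label{E:R1}\\
\sum_{p\text{ even}}\tbinom{d+1}pF_{(d-p)m}&\approx F_m+\sum_{p\text{ odd}}\tbinom{d+1}pF_{(d-p)m}.\label{E:R2}
\end{align}
\end{theo}

\begin{proof}
We may assume that $m$ is large. If $V_e\ne0$, then \eqref{E:R0} follows from Lemmas \ref{L:minmax} and \ref{L:local}(2). The general case follows by transitivity, since $V_e\ne0$ for all large $e$.

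Let $|a|\le T$ and $w=C_1\ln M$. Let $V_n^+$, $V_n^-$ and $V_n^0$ be spanned by the basis vectors $e_i$ whose slopes are respectively $>na+w$, $\le na-w$, and in between. We have $V_0=V_0^0$. This decomposes $K$ orthogonally; on $K_{-1}$ we use the dual basis. A unit vector $f$ satisfies $\|f\|'\le\e^{-w}$ if $f\in V_n^+$, and $\|f\|''\le\e^{-w}$ if $f\in V_n^-$.

Both $\|\cdot\|'$ and $\|\cdot\|''$ are submultiplicative up to a factor $M^C$, and $\|s_i\|\le1$. Let $f,g$ be unit vectors, one in a $+$ part and the other in a $-$ part. In the appropriate degrees we get
\[|\langle s_if,g\rangle|,\ |\Res(fg)|\ \le M^C\big(\|f\|'\|g\|'+\|f\|''\|g\|''\big)\le2M^C\e^{-w},\]
with $C$ independent of $C_1$. For large $C_1$, condition (b) of Proposition \ref{P:euler} therefore holds with the $\Theta$ of Proposition \ref{P:exact}.

Let $H$ and $H'$ be the sums of the functions $F_n$ over the terms of $K$ of the two parities, in either order. Proposition \ref{P:euler} gives
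\[H(a+C\ell_m)\le H'(a-C\ell_m)+Cm^{d-1}\qquad(|a|\le T).\]
For $a>T$ this inequality is trivial. For $a<-T$ it follows from $H(-\infty)\le H'(-\infty)+Cm^{d-1}$. The latter does not involve the metrics, and is the case $a=-T$, $\varphi=\psi=|\cdot|_0$, $R=3$. Hence $H\approx H'$. For $l\ge0$ this is \eqref{E:R1}. For $l=-1$ it is \eqref{E:R2}, since $F_{m-kc}\approx F_m$.
\end{proof}

\section{Asymptotic distribution with remainder}

From now on $X$ may be singular. In \S\S5.1--5.2 we keep the other assumptions of \S3. Let $\pi:\widetilde X\to X$ be a resolution. The inclusion $V_n\subset H^0(\widetilde X,n\pi^*L)$ preserves sup norms. It has codimension $O(n^{d-1})$, because $\pi_*\mathcal O_{\widetilde X}/\mathcal O_X$ is supported in dimension $<d$. By Lemma \ref{L:minmax}, Theorem \ref{T:rel} therefore holds on $X$.

\subsection{A dyadic inequality}
Let $J_m=\{jm,\ j(2m+1):1\le j\le2d\}$ and put
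\begin{align*}
E_n(a)&=|n^{-d}F_n(a)-vG(a)|,\\
W_m(a)&=\frac1m+\frac1{m^d}\sum_{k\in J_m}\big(F_k(a)-F_k(a+C_2\ell_m)\big).
\end{align*}
Take $C_2$ large. Then in each relation of Theorem \ref{T:rel} whose positive degrees lie in $J_m$, the values of the two sides at $a$ differ by $O(m^dW_m(a))$.

Given $n\ge1$, let $m_i=\lfloor2^in\rfloor$ for $i\ge i_0=-\lfloor\log_2n\rfloor$. Thus $m_{i_0}=1$, $m_0=n$ and $m_{i+1}\in\{2m_i,2m_i+1\}$.

\begin{prop}\label{P:dyadic}
At every continuity point $a$ of $G$ we have
\[E_n(a)\le C\sum_{i\ge i_0}\min(1,4^i)\,W_{m_i}(a).\]
\end{prop}

\begin{proof}
We omit $a$ from the notation. Let $P_m(x)=\sum_{r=0}^dc_r(m)x^r$ be the polynomial with $P_m(j)=m^{-d}F_{jm}$ for $0\le j\le d$. Its differences of order $d+1$ vanish. Comparing with \eqref{E:R1} for $l=0,\dots,d-1$ in turn, we get
\[P_m(j)=m^{-d}F_{jm}+O(W_m)\qquad(0\le j\le2d).\]
Comparing with \eqref{E:R2}, we get $(-1)^dP_m(-1)=P_m(1)+O(W_m)$, that is,
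\begin{equation}\label{E:parity}c_{d-1}(m)+c_{d-3}(m)+\dots=O(W_m).\end{equation}

Let $m'\in\{2m,2m+1\}$. By \eqref{E:R0} and $(m'/m)^d=2^d+O(1/m)$, we have $P_{m'}(j)=2^{-d}P_m(2j)+O(W_m)$ for $0\le j\le d$. Hence
\begin{equation}\label{E:rec}c_r(m_{i+1})=2^{r-d}c_r(m_i)+O(W_{m_i}).\end{equation}
For $r\le d-2$ we iterate this from $i_0$ up to $0$. As $|c_r(1)|\le C\le CW_1$, we obtain
\[|c_r(n)|\le C\sum_{i_0\le i\le0}4^iW_{m_i}.\]
By \eqref{E:parity}, the same bound holds for $r=d-1$. By \cite{CM}, $P_m(j)\to vG(a)j^d$ for $0\le j\le d$, so $c_d(m)\to vG(a)$. Summing \eqref{E:rec} over $i\ge0$ gives $|c_d(n)-vG(a)|\le C\sum_{i\ge0}W_{m_i}$. Since $n^{-d}F_n=\sum_rc_r(n)$, the proposition follows.
\end{proof}

Put $q_i=\ell_{m_i}/\ell_n$. We have
\begin{equation}\label{E:q}q_i\le C2^{-i}(1+\max(i,0)),\qquad\sum_i\min(1,4^i)/m_i\le C/n.\end{equation}
For very negative $a$ we have $W_m(a)=1/m$ for all $m$, so the proposition gives $N_n=vn^d+O(n^{d-1})$. Consequently, whenever $V_n\ne0$,
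\begin{equation}\label{E:norm}G_n=\frac{F_n}{vn^d}+O(1/n),\qquad|G_n-G|\le C(E_n+1/n).\end{equation}

\subsection{Lipschitz metrics}

\begin{theo}\label{T:lip}
Let $u_\varphi,u_\psi$ be $R$-Lipschitz and let $\varphi'_n,\psi'_n$ be John norms. If $n\ge1$ and $V_n\neq0$, the following hold.
\begin{enumerate}
\item We have $\int|G_n-G|\le C\ell_n$.
\item Suppose that $\nu([a_0-t,a_0+t])\le D(t+\eta)$ for all $t\ge0$, where $D\ge1$ and $\eta>0$. Then $|G_n(a)-G(a)|\le CD(\ell_n+\eta+|a-a_0|)$ for all $a$.
\item If $d\le2$, then $G(a+C\ell_n)-C/n\le G_n(a)\le G(a-C\ell_n)+C/n$ for all $a$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The function $G_n-G$ vanishes outside $[-T,T]$, and $\int_{-T}^TW_m\le C\ell_m$. Integrate Proposition \ref{P:dyadic} and use \eqref{E:q} and \eqref{E:norm}.

(2) Let $\Theta\ge1$ be a constant to be chosen. Let $\beta$ be the least number such that
\[E_k(x)\le\beta\,(\ell_k+|x-a_0|/\Theta+\eta)\quad\text{for all }k\ge1,\ x\in\mathbb R.\]
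It is finite because $\eta>0$. Take any $n\ge1$ and $a\in\mathbb R$, and put
\[t=|a-a_0|,\qquad h=\Theta\ell_n,\qquad u=\ell_n+t/\Theta+\eta,\]
so that $t+h+\eta\le\Theta u$. Since $F_n$ is monotone, $F_n(a)$ lies between its averages on $[a,a+h]$ and $[a-h,a]$. Therefore
\begin{equation}\label{E:av}E_n(a)\le CD\Theta u+\frac1h\int_{a-h}^{a+h}E_n .\end{equation}

Let $m=m_i$ and $k\in J_m$, and put $x=a-h$, $y=a+h+C_2\ell_m$. We have $\ell_k\le\ell_m\le q_iu$, and hence
\begin{align*}
m^{-d}\big(F_k(x)-F_k(y)\big)&\le C\big(G(x)-G(y)+E_k(x)+E_k(y)\big)\\&\le C(1+q_i)(D\Theta+\beta)u .
\end{align*}
Only the slopes counted by $F_k(x)-F_k(y)$ contribute to the $k$-th term of $W_m$ on $[a-h,a+h]$. Each contributes on a set of length at most $\min(2h,C_2\ell_m)\le Ch\sqrt{q_i/\Theta}$. So
\[\frac1h\int_{a-h}^{a+h}W_{m_i}\le\frac1{m_i}+C\sqrt{q_i/\Theta}\,(1+q_i)(D\Theta+\beta)u .\]
By \eqref{E:q}, the sum $\sum_i\min(1,4^i)\sqrt{q_i}\,(1+q_i)$ is bounded. Proposition \ref{P:dyadic} and \eqref{E:av} now give
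\[E_n(a)\le\big(CD\Theta+C\Theta^{-1/2}\beta\big)u,\]
with $C$ independent of $\Theta$. As $n$ and $a$ are arbitrary, $\beta\le CD\Theta+C\Theta^{-1/2}\beta$. Choosing $\Theta=\max(1,4C^2)$ gives $\beta\le C'D$, and we conclude by \eqref{E:norm}.

(3) For $d=1$, relation \eqref{E:R1} reads $F_{2m}\approx2F_m$. For $d=2$, relation \eqref{E:R2} reads $F_{2m}\approx F_m+3F_m$. In both cases $F_{2m}\approx2^dF_m$. Put $f_m=m^{-d}F_m$. Iterating, and using $\sum_{i\ge0}\ell_{2^in}\le C\ell_n$, we get
\[f_{2^in}(a+C\ell_n)-C/n\le f_n(a)\le f_{2^in}(a-C\ell_n)+C/n\qquad(i\ge0).\]
Enlarge the two shifts by a factor at most $2$ so that they land at continuity points of $G$. Then let $i\to\infty$ and use \eqref{E:norm}.
\end{proof}

\subsection{Proof of the main theorem}
Fix $n$, and choose $r\le1/n$ attaining the infimum in $\eps_n$ up to a factor $2$. For $u\in\{u_\varphi,u_\psi\}$ let
\[\tilde u(x)=\inf_{y\in X}\big(u(y)+2T_0\dist(x,y)/r\big).\]
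Then $|\tilde u|\le T_0$ and $|u-\tilde u|\le\osc(r)$. Moreover $\tilde u$ is $R$-Lipschitz with $R=\max(3,2T_0/r)$, so that $\ell_n\le C\eps_n$. Let $\widetilde G_n,\widetilde G,\tilde\nu$ be attached to these new metrics and their John norms. By Lemma \ref{L:minmax}, with $\eta=C\eps_n$ we have
\[\widetilde G_n(a+\eta)\le G_n(a)\le\widetilde G_n(a-\eta),\qquad\widetilde G(a+\eta)\le G(a)\le\widetilde G(a-\eta).\]
The second pair of inequalities is obtained by comparing John norms in degrees tending to infinity, where the normalised slopes differ by at most $2\osc(r)+o(1)$.

Statements (1) and (3) follow at once from Theorem \ref{T:lip}. For (2), we may assume that $D=1+\nu^*(a)$ is finite. Then $\tilde\nu([a-t,a+t])\le D(t+\eta)$ for all $t\ge0$, so Theorem \ref{T:lip}(2) gives
\[G_n(a)\le\widetilde G(a-\eta)+CD\eta\le G(a-2\eta)+CD\eta\le G(a)+C'D\eta .\]
The lower bound is symmetric. \qed

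\subsection{Optimality}\label{S:opt}
The first example shows that $\ln n/n$ cannot be improved in (1), in any dimension, even for the $L^2$ norms of a fixed pair of Lipschitz metrics. As (3) implies (1), it cannot be improved in (3) either. The second shows that the uniform bound (1) has the right dependence on the modulus of continuity.

\begin{exem}
Take $L=\mathcal O(1)$ on $\mathbb P^1$. Let $\varphi$ be the Fubini--Study metric, and let $\psi$ be the canonical metric, for which a polynomial $f\in V_n$ has pointwise norm $|f(z)|/\max(1,|z|)^n$. We use the $L^2$ norms of the Fubini--Study probability measure. The monomials are orthogonal, and
\[\|z^j\|^{-2}_{\varphi_n'}=(n+1)\binom nj,\qquad\|z^j\|^2_{\psi_n'}=\int_0^1\frac{x^j+x^{n-j}}{(1+x)^2}\,dx\asymp\frac{n+2}{(j+1)(n-j+1)}.\]
By Stirling's formula the mean of $\nu_n$ is
\[\frac1{2n(n+1)}\sum_{j=0}^n\ln\binom nj+O\Big(\frac1n\Big)=\frac14-\frac{\ln n}{4n}+O\Big(\frac1n\Big).\]
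Hence $\int|G_n-G|\ge\frac{\ln n}{4n}-O(1/n)$. For the product metrics on $(\mathbb P^1)^d$ the mean is multiplied by $d$.
\end{exem}

\begin{exem}
Let $h$ be a bounded, continuous, concave, non-decreasing function on $[0,+\infty[$ with $h(0)=0$. Fix $n\ge2$ and put $\eps=\inf_{r\le1/n}(h(r)+\ln(1/r)/n)$. Suppose that $\eps\ge C_3\ln n/n$ for a large absolute constant $C_3$. We construct metrics on $\mathcal O_{\mathbb P^1}(1)$, depending on $n$, with $\osc(r)\le h(r)+Cr$ and with $\int|G_n-G|\ge\eps/20$ for John norms.

Let $N=n+1$ and define $r\in\,]0,1]$ by $4Nh(r)=\ln(1/r)$. If $r>1/n$ then $\eps\le2\ln n/n$, which is excluded. So $\eps\le7h(r)$ and $r\le n^{-4C_3/7}$. Let $\varphi$ be the canonical metric and let $|\cdot|_\psi=\e^u|\cdot|_\varphi$, where
\[u=\max\big(0,\ h(r)-h(\dist(\cdot,\{z^N=1\}))\big).\]
A polynomial $f\in V_n$ satisfies $\|f\|_\varphi\le N\max_{z^N=1}|f(z)|$. Hence $\lambda_{n,i}\ge nh(r)-2\ln N$ for all $i$.

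In degree $2kN$, consider $f=(z^N-1)^kg$ with $\deg g\le kN$. The maximum principle on the disc $|z|\le2^{1/N}$ gives $\|g\|_\varphi\le4^k\|f\|_\varphi$. Where $u>0$ we thus have
\[|f|_\psi\le(CNr)^kr^{-k/2}\|g\|_\varphi\le\|f\|_\varphi .\]
The two sup norms therefore agree on a subspace of dimension $kN+1$ of $V_{2kN}$. As $u\ge0$, letting $k\to\infty$ gives $\nu(\{0\})\ge1/2$. It follows that
\[\int|G_n-G|\ge\frac12\Big(h(r)-\frac{2\ln N}n\Big)\ge\frac\eps{20}.\]
\end{exem}

\begin{thebibliography}{DMN}
\bibitem[BB]{BB} R. Berman, S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).
\bibitem[Be]{Be} B. Berndtsson, \emph{Probability measures related to geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.
\bibitem[BE]{BE} S. Boucksom, D. Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021).
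\bibitem[CM]{CM} H. Chen, C. Maclean, \emph{Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. 146 (2015).
\bibitem[DLR]{DLR} T. Darvas, C. H. Lu, Y. A. Rubinstein, \emph{Quantization in geometric pluripotential theory}, Comm. Pure Appl. Math. 73 (2020).
\bibitem[De]{De} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.
\bibitem[DMN]{DMN} T.-C. Dinh, X. Ma, V.-A. Nguy\^en, \emph{Equidistribution speed for Fekete points associated with an ample line bundle}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem[Fi]{Fi} S. Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.
\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967).
\bibitem[Ma]{Ma} A. Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles}, J. Math. Pures Appl. 6 (1927).
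\bibitem[OT]{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).
\bibitem[Sk]{Sk} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ec. Norm. Sup\'er. 5 (1972).
\bibitem[Wu]{Wu} H. Wu, \emph{Growth rate of balls of holomorphic sections on compact Riemann surfaces}, arXiv:2604.12333.
\end{thebibliography}

\end{document}
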